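\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\Ring}{\mathcal{S}}
\newcommand{\Ideal}{\mathfrak{I}}
\newcommand{\Sp}{\mathrm{Sp}_{2n}}
\newcommand{\flag}{\mathrm{Sp}\mathcal{F}_{2n}}
\newcommand{\SyST}{\mathrm{SyST}}
\newcommand{\ext}[1]{{\textstyle\bigwedge^{#1}}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\lead}{top}
\DeclareMathOperator{\rank}{rank}

\begin{document}
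\title[An elementary proof of the defining equations]
{Symplectic PBW degenerate flag varieties; an elementary proof of the defining equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Balla proved that degenerate Pl\"ucker relations and certain explicit linear relations generate the ideal of the complete symplectic PBW degenerate flag variety, and that symplectic PBW-semistandard tableaux label a basis of its coordinate ring. We give a short proof of both statements from multilinear algebra and basic highest weight theory. It rests on the difference between an entry of a tableau and its row number. The square of this difference gives linear independence, and its residue modulo $2n$ gives the straightening law. We use neither the FFLV basis, nor flatness, nor the degenerate Borel--Weil theorem, and the existence of the Pl\"ucker embedding is proved along the way.
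\end{abstract}
\maketitle

\section{Introduction}

Let $\mathfrak g=\n^+\oplus\mathfrak h\oplus\n^-$ be a complex simple Lie algebra, and let $V_\lambda$ be its simple module with dominant integral highest weight $\lambda$ and highest weight vector $\nu_\lambda$. Write $F_s$ for the span of the vectors obtained from $\nu_\lambda$ by applying at most $s$ elements of $\n^-$. On the graded space $V^a_\lambda=\bigoplus_{s\ge0}F_s/F_{s-1}$, the elements of $\n^-$ induce commuting operators of degree one. If $\nu^a_\lambda$ is the class of $\nu_\lambda$, then Feigin's \emph{PBW degenerate flag variety} \cite{Fei12} is
\[
\mathcal F^a_\lambda=\ov{\{\exp(Z)[\nu^a_\lambda]:Z\in\n^-\}}\subset\PP(V^a_\lambda).
\]
In type {\tt A}, Feigin showed that its ideal is generated by the lowest degree parts of the Pl\"ucker relations. He also found a basis of its coordinate ring, indexed by PBW-semistandard tableaux.

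Now let $\mathfrak g=\mathfrak{sp}_{2n}$, let $\lambda$ be regular, and denote the variety by $\flag^a$. It has a Pl\"ucker embedding into $\prod_{k=1}^n\PP(\ext k\CC^{2n})$. Balla \cite{Bal23} introduced a symplectic version of Feigin's tableaux. He also introduced the ideal $\Ideal^a$ generated by the degenerate Pl\"ucker relations $R^{t;a}_{L,J}$ and by degenerations $S^a_J$ of certain linear relations of De Concini \cite{Dec79}. We give a new proof of his two main theorems.

\begin{theorem}[Theorem \ref{thm:basis}]
The monomials attached to the symplectic PBW-semistandard tableaux form a basis of the multi-homogeneous coordinate ring $\CC[\flag^a]$.
\end{theorem}

\begin{theorem}[Theorem \ref{thm:ideal}]
The defining ideal of $\flag^a$ in its Pl\"ucker embedding equals $\Ideal^a$, and this ideal is prime.
\end{theorem}

In \cite{Bal23}, linear independence is obtained by counting. The tableaux are put in bijection with the lattice points of the Feigin--Fourier--Littelmann--Vinberg (FFLV) polytope. The basis theorem of \cite{FFL11} counts these points, and the Borel--Weil theorem of \cite{FFL14}, which comes from a desingularization and a Frobenius splitting, gives the dimensions of the components of the coordinate ring. Flatness and irreducibility are also taken from \cite{FFL14}, and the spanning argument builds on the straightening procedures of \cite{Fei12} and \cite{Dec79}.

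There are two other approaches to the variety. Balla and Fang \cite{BF24} show that its ideal, and that of each of its weighted analogues, is an initial ideal of the classical one. They use the FFLV basis and valuations coming from birational sequences. Cerulli Irelli and Lanini \cite{CL15} identify $\flag^a$ with a Schubert variety of a larger symplectic group, so that the general theory of Schubert varieties applies to it.

Our proof needs none of these results. It consists of two observations about the number $j-i$, where $j$ is an entry in row $i$ of a tableau.
\begin{enumerate}
\item On the open orbit, the Pl\"ucker coordinates are minors of a matrix $(z_{j,i})\in\n^-$. Giving $z_{j,i}$ the degree $(j-i)^2$ respects the symplectic symmetry of this matrix. The leading term of a tableau monomial then lists the entries of each row, and linear independence follows without counting.
\item We compare \emph{arbitrary} fillings of a Young diagram lexicographically by the residues of $j-i$ modulo $2n$. Sorting a column lowers a filling, and so does applying either kind of relation. In each case this is seen in a single box, and no column has to be sorted before it is compared.
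\end{enumerate}

Several ingredients are adapted from earlier work. Combining lexicographic straightening with leading terms of minors is classical \cite[\S8.1]{Ful97}. The choice of the relation to apply and the PBW-degree estimates in Section \ref{sec:relations} are due to Feigin and Balla. Recovering a tableau from its rows is the injectivity part of their bijections with FFLV patterns. Quadratic degree functions of the kind used in (1) appear in type {\tt A} in \cite{FFR16,FFFM19}, and symplectic degree functions are studied in \cite{BF24}. Makedonskyi and Makhlin \cite{MM25} use leading terms of minors for a different degeneration of the symplectic flag variety. Dimension comparisons like Proposition \ref{pro:embedding} occur in \cite{FFL11,FFFM19}. Our contribution is the order in (2) and the direct use of (1), which together make the argument self-contained.

Section \ref{sec:prelim} writes the open orbit in coordinates. Linear independence is proved in Section \ref{sec:tableaux} and spanning in Section \ref{sec:relations}. The two theorems are deduced in Section \ref{sec:main}.

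\section{Preliminaries; the Open Orbit in Coordinates}\label{sec:prelim}

\subsection{Symplectic Matrices and Pl\"ucker Coordinates}
Put $[k]=\{1,\dots,k\}$ and $\ov i=2n+1-i$. Let $W=\CC^{2n}$, with basis $w_1,\dots,w_{2n}$ and symplectic form $\sum_{i=1}^nw_i^*\wedge w_{\ov i}^*$. Then $\n^-$ consists of the strictly lower triangular matrices $Z=(z_{j,i})$ such that
\begin{equation}\label{eq:symmetry}
z_{j,i}=\pm z_{\ov i,\ov j}\qquad(i<j),
\end{equation}
where the sign is $+$ exactly when $i\le n<j$. So $\CC[\n^-]$ is the polynomial ring in the $z_{j,i}$ with $i<j\le\ov i$.

A \emph{column} of length $k\in[n]$ is any sequence $J=(j_1,\dots,j_k)$ in $[2n]$. We draw it downwards, with $j_r$ in row $r$. Its \emph{PBW-degree} is $\deg J=\#\{r:j_r>k\}$. The Pl\"ucker coordinate $X_J=w_{j_1}^*\wedge\dots\wedge w_{j_k}^*$ is a linear form on $\ext kW$, and it is alternating in the entries of $J$. Let $\Ring$ be the polynomial ring in the Pl\"ucker coordinates, with the PBW-grading $\deg X_J=\deg J$. For $\lambda=\sum m_k\omega_k$, let $\Ring_\lambda$ be the span of the monomials having $m_k$ factors of length $k$ for each $k$. The \emph{defining ideal} of a subvariety of $\prod_k\PP(\ext kW)$ is spanned by the elements of the spaces $\Ring_\lambda$ which vanish on it.

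\subsection{The Open Orbit}
For $Z\in\n^-$, set
\[
u_k(Z)=\bigwedge_{i=1}^k\Big(w_i+\sum_{j>k}z_{j,i}w_j\Big),\qquad
Y=\ov{\{([u_1(Z)],\dots,[u_n(Z)]):Z\in\n^-\}}\subset\prod_{k=1}^n\PP(\ext kW).
\]
Let $D:\Ring\to\CC[\n^-]$ be the homomorphism sending $X_J$ to $D_J=X_J(u_k(Z))$, where $k$ is the length of $J$. An element $f\in\Ring_\lambda$ vanishes on $Y$ if and only if $D(f)=0$.

We realize $V_\lambda$ as the submodule of $E_\lambda=\bigotimes_k(\ext kW)^{\otimes m_k}$ generated by the highest weight vector $\nu_\lambda=\bigotimes_k(w_1\wedge\dots\wedge w_k)^{\otimes m_k}$.

\begin{lemma}\label{lem:orbit}
There is a linear map $\iota_\lambda:V^a_\lambda\to E_\lambda$ with $\iota_\lambda(\exp(Z)\nu^a_\lambda)=\bigotimes_ku_k(Z)^{\otimes m_k}$ for all $Z\in\n^-$.
\end{lemma}
\begin{proof}
Grade $E_\lambda$ by giving $w_{j_1}\wedge\dots\wedge w_{j_k}$ the degree $\deg J$. Let $Z^{(k)}$ be the matrix obtained from $Z$ by keeping only the entries $z_{j,i}$ with $i\le k<j$. On $\ext kW$, the action of $Z^{(k)}$ raises the degree by one, and that of $Z-Z^{(k)}$ preserves it. Hence $F_s$ lies in degrees at most $s$, and taking the component of degree $s$ defines $\iota_\lambda$ on $F_s/F_{s-1}$. This map carries the action of $Z$ on $V^a_\lambda$ to the action through $Z^{(k)}$ on each factor $\ext kW$. The formula follows, since $\exp Z^{(k)}=1+Z^{(k)}$ on $W$.
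\end{proof}

The Pl\"ucker embedding of \cite{FFL14,Bal23} sends $\exp(Z)[\nu^a_\lambda]$ to the tuple of points $\exp(Z)[\nu^a_{\omega_k}]=[u_k(Z)]$, so its image is $Y$. Its existence is usually derived from \cite{FFL11}, and we do not assume it. We work with $Y$, and we identify $Y$ with $\flag^a$ in Proposition \ref{pro:embedding}.

\section{Symplectic PBW Tableaux; Linear Independence}\label{sec:tableaux}

\subsection{Fillings and Tableaux}
A \emph{filling} $T$ of shape $\lambda=\sum m_k\omega_k$ is a sequence of columns, written from left to right in weakly decreasing order of length, of which $m_k$ have length $k$. Let $X_T$ be the product of the $X_J$ over the columns $J$ of $T$, and let $D_T=D(X_T)$. The monomials $X_T$ span $\Ring_\lambda$.

\begin{definition}[\cite{Fei12,Bal23}]\label{def:tableaux}
A column $J$ of length $k$ is a \emph{PBW column} if
\begin{enumerate}
\item[(i)] $j_r\le k$ implies $j_r=r$, and
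\item[(ii)] $j_r\ne r$ implies $j_r>j_{r'}$ for all $r'>r$.
\end{enumerate}
It is \emph{symplectic} if moreover
\begin{enumerate}
\item[(iii)] $j_i=i$ and $j_r=\ov i$ imply $r<i$.
\end{enumerate}
A \emph{symplectic PBW-semistandard tableau} is a filling by symplectic PBW columns such that
\begin{enumerate}
\item[(iv)] if $L$ is the left neighbour of $J$, then for each row $t$ of $J$ there is $r\ge t$ with $l_r\ge j_t$.
\end{enumerate}
The set of these tableaux of shape $\lambda$ is denoted by $\SyST_\lambda$.
\end{definition}

The labels (i)--(iv) always refer to this definition. Note that a PBW column satisfies $j_r\ge r$ for all $r$ and has distinct entries.

\subsection{The Case of a Single Column}
Grade $\CC[\n^-]$ by giving $z_{j,i}$ the degree $(j-i)^2$. This is consistent with \eqref{eq:symmetry} because $\ov i-\ov j=j-i$. Let $\lead(f)$ be the homogeneous component of highest degree of $f\neq0$. Then $\lead(ff')=\lead(f)\lead(f')$.

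\begin{lemma}\label{lem:column}
Let $J$ be a symplectic PBW column and $A=\{r:j_r\ne r\}$. Then $j_r\le\ov r$ for all $r$, and $\lead(D_J)=\prod_{r\in A}z_{j_r,r}$.
\end{lemma}
\begin{proof}
Suppose that $r$ is minimal with $j_r>\ov r$, and write $j_r=\ov i$ with $i<r$. By minimality $j_i\le\ov i=j_r$, so (ii) forces $j_i=i$. This contradicts (iii).

In the $k\times k$ determinant $D_J$, row $r$ is the $r$-th unit vector if $r\notin A$. By (i), it is $(z_{j_r,1},\dots,z_{j_r,k})$ if $r\in A$. Hence $D_J=\det(z_{j_r,i})_{r,i\in A}$. The term of a permutation $\sigma$ of $A$ has degree
\[
\sum_{r\in A}(j_r-\sigma(r))^2=\mathrm{const}-2\sum_{r\in A}j_r\,\sigma(r).
\]
By (ii), $j_r$ is strictly decreasing in $r\in A$. By the rearrangement inequality, the degree is largest for $\sigma=\mathrm{id}$ and for no other $\sigma$.
\end{proof}

\begin{example}
For $n=2$ and $J=(\ov1,\ov2)=(4,3)$, we have $D_J=z_{4,1}z_{3,2}-z_{3,1}^2$. The two terms have degrees $10$ and $8$.
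\end{example}

\subsection{The Case of an Arbitrary Shape}

\begin{proposition}\label{pro:independent}
The polynomials $D_T$, $T\in\SyST_\lambda$, are linearly independent.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:column}, $\lead(D_T)$ is a monomial in the independent variables $z_{j,i}$, $i<j\le\ov i$. The exponent of $z_{j,i}$ is the number of entries $j$ in row $i$ of $T$, and the remaining entries of that row equal $i$. It is enough to show that these monomials are distinct.

So let $T,T'\in\SyST_\lambda$ have the same multiset of entries in each row, and let $J,J'$ be their first columns. Suppose that $J\ne J'$. Let $i$ be the lowest row in which they differ, say with $j_i>j'_i\ge i$. By (ii), $j_i>j_r=j'_r$ for all $r>i$. On the other hand, repeated use of (iv) shows that each entry in row $i$ of $T'$ is at most $\max_{r\ge i}j'_r$. So $j_i$ does not occur in row $i$ of $T'$, a contradiction. Thus $J=J'$. Deleting the first columns and repeating the argument gives $T=T'$.
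\end{proof}

\section{Original and Degenerate Relations; a Straightening Law}\label{sec:relations}

\subsection{The Relations}

\begin{definition}[\cite{Fei12,Bal23}]\label{def:relations}
(a) Let $L$ and $J$ be columns of lengths $p\ge q$, each with distinct entries, and let $t\in[q]$. The \emph{Pl\"ucker relation} is
\[
R^t_{L,J}=X_LX_J-\sum_{1\le r_1<\dots<r_t\le p}X_{L'}X_{J'},
\]
where $L'$ and $J'$ arise from $L$ and $J$ by exchanging $l_{r_s}$ with $j_s$ for $s=1,\dots,t$.

(b) For a column $J$ with distinct entries, put
\[
\{\gamma_1<\dots<\gamma_m\}=\{i\in[n]:i\in J,\ \ov i\in J\},\qquad
\Delta=\{i\in[n]:i\notin J,\ \ov i\notin J\}.
\]
Let $h\ge0$ be minimal such that $\Delta$ contains elements $\tau_{h+1}<\dots<\tau_m$ with $\tau_s<\gamma_s$ for $h<s\le m$, and take these elements as large as possible. If $h=0$, then $J$ is called \emph{reverse-admissible}. Otherwise, let $b\in\{h,\dots,m\}$ be maximal such that $\tau_s<\gamma_{s-1}$ for $h<s\le b$, and put $\tilde\Gamma=\{\gamma_h,\dots,\gamma_b\}$. The \emph{symplectic relation} is
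\[
S_J=X_J-(-1)^{|\tilde\Gamma|}\sum_{\Gamma'\subset\Delta,\ |\Gamma'|=|\tilde\Gamma|}X_{J'}.
\]
Here $J'$ arises from $J$ by writing $\gamma',\ov{\gamma'}$ in the places of $\gamma,\ov\gamma$, where $\gamma\mapsto\gamma'$ is the increasing bijection $\tilde\Gamma\to\Gamma'$.

(c) The \emph{degenerate relations} $R^{t;a}_{L,J}$ and $S^a_J$ are the components of lowest PBW-degree of $R^t_{L,J}$ and $S_J$. They generate the ideal $\Ideal^a\subset\Ring$. The relations $R^t_{L,J}$ and $S_J$ generate the ideal $\Ideal$.
\end{definition}

\begin{remark}
These are the generators of \cite{Bal23}. There $S_J$ is written $S_{(I_2,I_1)}$, with $I_1=J\cap[n]$ and $I_2=\{i\in[n]:\ov i\in J\}$, and the entries $\ov\gamma,\gamma$ are listed in adjacent pairs. Permuting such pairs introduces no sign, and reordering $J$ changes $S_J$ only by a global sign.

In (a), the entries may come in any order, as in \cite{Fei12} and in the proofs of \cite[Section 5]{Bal23}. Increasing columns alone would not suffice. Indeed, for $n\ge7$ the monomial $X_{5,6,7}X_{3,4}$, of PBW-degree $5$, occurs in $R^{1;a}_{(5,6,7),(4,3)}$. It occurs in no multiple of a symplectic relation, and each $R^{t;a}_{L,J}$ with $p=3$, $q=2$, entries $3,\dots,7$ and increasing $J$ has PBW-degree $4$.
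\end{remark}

For a $2n\times2n$ matrix $g$, put $X_J(g)=X_J(gw_1\wedge\dots\wedge gw_k)$. This makes each $f\in\Ring$ a function of $g$. The first assertion below goes back to Sylvester and De Concini, and we include the standard proofs.

\begin{proposition}\label{pro:vanish}
The ideal $\Ideal$ vanishes on $\Sp$, and $D(\Ideal^a)=0$.
\end{proposition}
\begin{proof}
Let $v_j\in\CC^p$ consist of the first $p$ entries of row $j$ of $g$. Then
\[
X_L(g)\,v_{j_1}\wedge\dots\wedge v_{j_t}=\sum_{r_1<\dots<r_t}X_{L'}(g)\,v_{l_{r_1}}\wedge\dots\wedge v_{l_{r_t}}.
\]
This is Cramer's rule in $\ext t\CC^p$ when $v_{l_1},\dots,v_{l_p}$ is a basis, and it holds for all matrices by continuity. Multiplying by $v_{j_{t+1}}\wedge\dots\wedge v_{j_q}$ and projecting to the first $q$ coordinates gives $R^t_{L,J}(g)=0$.

Let $g\in\Sp$ and let $J$ have length $k$. Let $x_j$ be the restriction of $w_j^*$ to the isotropic subspace spanned by $gw_1,\dots,gw_k$. The $2$-forms $y_i=x_i\wedge x_{\ov i}$, $i\in[n]$, commute, have square zero and sum to zero. Raise the equality $\sum_{i\in\tilde\Gamma}y_i=-\sum_{i\notin\tilde\Gamma}y_i$ to the power $c=|\tilde\Gamma|$ and divide by $c!$ to get
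\[
\prod_{i\in\tilde\Gamma}y_i=(-1)^c\sum_{\Gamma'\subset[n]\setminus\tilde\Gamma,\ |\Gamma'|=c}\ \prod_{i\in\Gamma'}y_i.
\]
Now multiply by the forms $x_j$ for the other $k-2c$ entries $j$ of $J$. The terms with $\Gamma'\not\subset\Delta$ vanish, and we obtain $S_J(g)=0$.

Finally, let $Z\in\n^-$. Since $\exp(\varepsilon Z)=1+\varepsilon Z+O(\varepsilon^2)$, taking a factor $\varepsilon$ out of each row $j>k$ of the minor gives
\[
X_J(\exp\varepsilon Z)=\varepsilon^{\deg J}\big(D_J+O(\varepsilon)\big).
\]
Suppose that $f$ vanishes on $\Sp$ and that its lowest component $f^a$ has PBW-degree $d$. Then $D(f^a)$ is the coefficient of $\varepsilon^d$ in $f(\exp\varepsilon Z)=0$, so $D(f^a)=0$.
\end{proof}

\subsection{An Order on All Fillings}

\begin{definition}
The \emph{displacement} of an entry $j$ in row $i$ is the residue of $j-i$ modulo $2n$, taken in $\{0,\dots,2n-1\}$. In order of increasing displacement, the possible entries of row $i$ are
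\[
i,\ i+1,\ \dots,\ 2n,\ 1,\ \dots,\ i-1.
\]
For distinct columns of equal length, write $J'\prec J$ if $J'$ has the smaller displacement in the lowest row in which they differ. Compare distinct fillings of shape $\lambda$ by the rightmost column in which they differ. This is a total order $\prec$ on a finite set.
\end{definition}

\begin{example}
For $n=3$ we have $S_{(1,\ov1)}=X_{1,\ov1}+X_{2,\ov2}+X_{3,\ov3}$ and $S^a_{(1,\ov1)}=X_{1,\ov1}+X_{2,\ov2}$. The displacements in the second row are $4$, $3$ and $2$, so the non-symplectic column $(1,\ov1)$ is the largest of the three.
\end{example}

The next three lemmas treat the three ways in which a filling can fail Definition \ref{def:tableaux}.

\begin{lemma}\label{lem:sort}
If $J$ has distinct entries and is not a PBW column, then exchanging two suitable entries gives a column $J'\prec J$.
\end{lemma}
\begin{proof}
Suppose that (i) fails, so $j_r=i\le k$ with $i\ne r$. If $i>r$, exchange $j_r$ and $j_i$. If $i<r$, then one of the $r$ distinct numbers $j_1,\dots,j_r$ is at least $r$, and we exchange it with $j_r$. If (i) holds and (ii) fails, then $k<j_r<j_{r'}$ for some $r<r'$, and we exchange these two entries. In each case the displacement drops in the lower of the two rows.
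\end{proof}

\begin{lemma}\label{lem:pluecker}
Let $L,J$ be PBW columns of lengths $p\ge q$ for which \textup{(iv)} fails in row $t$. Then each term of the sum in $R^t_{L,J}$ satisfies $J'\prec J$ and $\deg L'+\deg J'\ge\deg L+\deg J$.
\end{lemma}
\begin{proof}
By assumption $l_r<j_t$ for all $r\ge t$. The column $J'$ agrees with $J$ below row $t$, and its entry in row $t$ is $l_{r_t}$. Since $t\le r_t\le l_{r_t}<j_t$, we get $J'\prec J$.

We have $j_t>l_p\ge p$. So by (ii), each of $j_1,\dots,j_t$ is either at most $q$ or greater than $p$. Moving these entries to the column of length $p$ does not change their contribution to the PBW-degree. Moving an entry the other way cannot decrease its contribution.
\end{proof}

\begin{lemma}\label{lem:symplectic}
Let $J$ be a PBW column for which \textup{(iii)} fails. Then $J$ is not reverse-admissible, and each term of the sum in $S_J$ satisfies $J'\prec J$ and $\deg J'\ge\deg J$.
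\end{lemma}
\begin{proof}
We use the notation of Definition \ref{def:relations}(b). Let $k$ be the length of $J$, and put $d_s=|\Delta\cap[\gamma_s]|$. We first show that
\begin{equation}\label{eq:below}
\ov{\gamma_s}\text{ lies below row }\gamma_s\iff d_s<s.
\end{equation}
Write $\gamma=\gamma_s$ and let $r$ be the row of $\ov\gamma$. Exactly $\gamma+s-d_s$ entries of $J$ are at most $\gamma$ or at least $\ov\gamma$. Those of the first kind lie in the top $\gamma$ rows, and by (ii) those of the second kind lie in the top $r$ rows. So if $r\le\gamma$, there are at most $\gamma$ such entries. If $r>\gamma$, then by (ii) each of the rows $1,\dots,\gamma$ and $r$ contains one, so there are more than $\gamma$. This proves \eqref{eq:below}.

Since (iii) fails, \eqref{eq:below} gives $d_s<s$ for some $s$. Hence $h\ge1$, and $S_J$ is defined. Next we show that
\begin{equation}\label{eq:few}
d_b\le b-h.
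\end{equation}
If not, there is $\delta\in\Delta$ with $\delta<\gamma_b$ which differs from $\tau_{h+1},\dots,\tau_b$. It also differs from $\tau_{b+1},\dots,\tau_m$, because these exceed $\gamma_b$ by the maximality of $b$. The sequence $\tau_{h+1},\dots,\tau_b,\delta,\tau_{b+1},\dots,\tau_m$ is termwise smaller than $\gamma_h,\dots,\gamma_m$, and it remains so after sorting. This contradicts the minimality of $h$.

By \eqref{eq:few} we have $d_b<b$, so by \eqref{eq:below} the entry $\ov{\gamma_b}$ lies in a row $r>\gamma_b$. The entries replaced in passing to $J'$ are at most $\gamma_b$ or at least $\ov{\gamma_b}$, so none of them lies below row $r$. The new entry in row $r$ is $\ov{\gamma'}$, where $\gamma'=\max\Gamma'$. Since $|\Gamma'|=b-h+1>d_b$, we have $\gamma'>\gamma_b$. Thus $r<\ov{\gamma'}<\ov{\gamma_b}$, and $J'\prec J$.

Finally, $\gamma_b<r\le k$. So each removed pair contributes exactly $1$ to the PBW-degree, while each inserted pair contributes at least $1$.
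\end{proof}

\subsection{Straightening}

\begin{proposition}\label{pro:span}
The monomials $X_T$, $T\in\SyST_\lambda$, span both $(\Ring/\Ideal)_\lambda$ and $(\Ring/\Ideal^a)_\lambda$.
\end{proposition}
\begin{proof}
Let $T\notin\SyST_\lambda$ be a filling of shape $\lambda$. By induction along $\prec$, it is enough to write $X_T$, modulo either ideal, as a linear combination of monomials $X_{T'}$ with $T'\prec T$.

If a column has a repeated entry, then $X_T=0$. Otherwise, if some column is not a PBW column, Lemma \ref{lem:sort} gives $X_T=-X_{T'}$ with $T'\prec T$. In the remaining cases (iii) or (iv) fails. The relation from Lemma \ref{lem:symplectic} or Lemma \ref{lem:pluecker}, multiplied by the coordinates of the other columns, gives
\[
X_T-\sum\pm X_{T'}\in\Ideal,\qquad\text{where }T'\prec T\text{ and }\deg X_{T'}\ge\deg X_T.
\]
Delete the terms with $\deg X_{T'}>\deg X_T$. What remains is either the zero polynomial or a multiple of the corresponding degenerate relation, so it lies in $\Ideal^a$.
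\end{proof}

\section{The Degenerate Flag Variety; a Basis and the Defining Ideal}\label{sec:main}

\subsection{The Pl\"ucker Embedding}
A reader who takes the Pl\"ucker embedding as given may skip this subsection.

\begin{proposition}\label{pro:embedding}
The map $\iota_\lambda$ is injective for every dominant integral weight $\lambda$. For regular $\lambda$, it induces an isomorphism $\flag^a\to Y$ which sends $\exp(Z)[\nu^a_\lambda]$ to $([u_1(Z)],\dots,[u_n(Z)])$.
\end{proposition}
\begin{proof}
For a filling $T$ of shape $\lambda$, let $\xi_T\in E_\lambda^*$ be the tensor product of the forms $X_J$ over its columns. These forms span $E^*_\lambda$. By the definitions and Lemma \ref{lem:orbit},
\[
\xi_T(g\nu_\lambda)=X_T(g)\quad(g\in\Sp),\qquad
\xi_T\big(\iota_\lambda(\exp(Z)\nu^a_\lambda)\big)=D_T(Z)\quad(Z\in\n^-).
\]
The vectors $g\nu_\lambda$ span $V_\lambda$. So by the first formula and Propositions \ref{pro:vanish} and \ref{pro:span}, the restrictions of the $\xi_T$ with $T\in\SyST_\lambda$ span $V_\lambda^*$. By the second formula and Proposition \ref{pro:independent}, the same forms are linearly independent on the image of $\iota_\lambda$. Therefore
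\begin{equation}\label{eq:dimension}
\dim V_\lambda\le|\SyST_\lambda|\le\rank\iota_\lambda\le\dim V^a_\lambda=\dim V_\lambda,
\end{equation}
and $\iota_\lambda$ is injective. If all $m_k$ are positive, the Segre--Veronese map $\prod_k\PP(\ext kW)\to\PP(E_\lambda)$ is a closed embedding. By Lemma \ref{lem:orbit}, the image of $Y$ under this map equals the image of $\flag^a$ under $\iota_\lambda$.
\end{proof}

\subsection{The Tableau Basis and the Defining Ideal}

\begin{theorem}\label{thm:basis}
For every dominant integral weight $\lambda$, the monomials $X_T$ with $T\in\SyST_\lambda$ form a basis of $\CC[\flag^a]_\lambda$.
\end{theorem}
\begin{proof}
By Proposition \ref{pro:embedding}, $D$ identifies $\CC[\flag^a]_\lambda$ with $D(\Ring_\lambda)$. The polynomials $D_T$, $T\in\SyST_\lambda$, span this space by Propositions \ref{pro:vanish} and \ref{pro:span}. They are linearly independent by Proposition \ref{pro:independent}.
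\end{proof}

\begin{theorem}\label{thm:ideal}
The defining ideal of $\flag^a\subset\prod_{k=1}^n\PP(\ext k\CC^{2n})$ equals $\Ideal^a$, and this ideal is prime.
\end{theorem}
\begin{proof}
By Proposition \ref{pro:vanish}, $\Ideal^a$ vanishes on $Y=\flag^a$. Conversely, let $f\in\Ring_\lambda$ vanish on $Y$. By Proposition \ref{pro:span}, $f\equiv\sum_{T\in\SyST_\lambda}c_TX_T$ modulo $\Ideal^a$. Applying $D$ gives $\sum c_TD_T=0$. By Proposition \ref{pro:independent} all $c_T$ are zero, so $f\in\Ideal^a$.

It follows that $\Ideal^a$ is the kernel of the homomorphism $\Ring\to\CC[\n^-][t_1,\dots,t_n]$ sending $X_J$ to $t_kD_J$, where $k$ is the length of $J$. The target is a domain, so $\Ideal^a$ is prime.
\end{proof}

\begin{remark}
Equality holds throughout \eqref{eq:dimension}. Hence $|\SyST_\lambda|=\dim V_\lambda$, and
\[
(\Ring/\Ideal^a)_\lambda\simeq(V^a_\lambda)^*,\qquad(\Ring/\Ideal)_\lambda\simeq V_\lambda^*.
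\]
So the count of the tableaux and the description of the degenerate coordinate ring, on which the proof in \cite{Bal23} depends, are consequences here. The second isomorphism recovers the theorem of \cite{Dec79,Bal23} that $\Ideal$ defines the original flag variety $\flag$, together with the tableau basis of its coordinate ring. The bijection of \cite{Bal23} with the lattice points of the FFLV polytope is not needed, and we do not reprove it.
\end{remark}

\begin{thebibliography}{FFFM19}

\bibitem[Bal23]{Bal23} G. Balla, \emph{Symplectic PBW degenerate flag varieties; PBW tableaux and defining equations}, Transform. Groups \textbf{28} (2023); arXiv:2007.06362.

\bibitem[BF24]{BF24} G. Balla and X. Fang, \emph{Tropical symplectic flag varieties: a Lie theoretic approach}, Algebr. Comb. \textbf{7} (2024), no.~3, 773--799.

\bibitem[CL15]{CL15} G. Cerulli Irelli and M. Lanini, \emph{Degenerate flag varieties of type A and C are Schubert varieties}, Int. Math. Res. Not. (2015); arXiv:1403.2889.

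\bibitem[Dec79]{Dec79} C. De Concini, \emph{Symplectic standard tableaux}, Adv. Math. \textbf{34} (1979), 1--27.

\bibitem[FFFM19]{FFFM19} X. Fang, E. Feigin, G. Fourier and I. Makhlin, \emph{Weighted PBW degenerations and tropical flag varieties}, Commun. Contemp. Math. \textbf{21} (2019); arXiv:1711.00751.

\bibitem[FFR16]{FFR16} X. Fang, G. Fourier and M. Reineke, \emph{PBW-type filtration on quantum groups of type $A_n$}, J. Algebra \textbf{449} (2016), 321--345.

\bibitem[Fei12]{Fei12} E. Feigin, \emph{$\mathbb G_a^M$ degeneration of flag varieties}, Selecta Math. \textbf{18} (2012), 513--537.

\bibitem[FFL14]{FFL14} E. Feigin, M. Finkelberg and P. Littelmann, \emph{Symplectic degenerate flag varieties}, Canad. J. Math. \textbf{66} (2014), 1250--1286.

\bibitem[FFL11]{FFL11} E. Feigin, G. Fourier and P. Littelmann, \emph{PBW filtration and bases for symplectic Lie algebras}, Int. Math. Res. Not. (2011), no.~24, 5760--5784.

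\bibitem[Ful97]{Ful97} W. Fulton, \emph{Young Tableaux}, Cambridge University Press, 1997.

\bibitem[MM25]{MM25} I. Makedonskyi and I. Makhlin, \emph{Poset polytopes and pipe dreams: types C and B}, Comb. Theory \textbf{5} (2025), no.~4, \#16.

\end{thebibliography}
\end{document}
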